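\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\BC}{\mathbb C}
\newcommand{\CT}{\mathcal T}
\newcommand{\CL}{\mathcal L}
\newcommand{\CK}{\mathcal K}
\newcommand{\CD}{\mathcal D}
\newcommand{\CS}{\mathcal S}
\newcommand{\fa}{\mathfrak a}
\newcommand{\ff}{\mathfrak f}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fm}{\mathfrak m}
\newcommand{\Der}{\operatorname{Der}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\st}{\operatorname{st}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{Vertex Algebroids over Infinite Tate Resolutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
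We construct a class, given by finite sums, whose vanishing is necessary and
sufficient for the existence of a differential graded vertex algebroid over the
Tate resolution of an arbitrary affine scheme of finite type. A cone over a flag
variety admits such a quantization only if it is a complete intersection. In
particular, there is none for pure spinors, or for Veronese curves of degree at
least~3. By contrast, the canonical ring of a very general curve of genus at
least~13 does admit one.
\end{abstract}

\section{Introduction}

Let $A$ be a finitely generated commutative $\BC$-algebra. When $\Spec A$ is
smooth, vector fields and 1-forms can be assembled into a vertex algebroid, the
conformal weight $\le1$ part of an algebra of chiral differential operators,
exactly when a refined second Chern character vanishes. This is the theorem of
Gorbounov, Malikov and Schechtman~\cite{GMS}.

When $\Spec A$ is singular, one passes to a Tate resolution $R\to A$ and tries to
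do the same with the complexes $\Der(R)$ and $\Omega_R$. For a complete
intersection $R$ has finitely many variables, and a $\beta\gamma$-$bc$ system does
the job. If $A$ is not locally a complete intersection, there are infinitely many
variables, and the free field formula
\begin{equation}\label{div}
\xi_{(1)}\eta=-\sum_{i,j}\pm\,\partial_j\xi^i\,\partial_i\eta^j
\end{equation}
diverges. Does a quantization exist nonetheless?

This problem was raised by Malikov~\cite{M1}, with the cone of pure spinors as the
motivating example. There the variables of $R$ are the ghosts for ghosts of
Chesterman~\cite{Ch}. Berkovits and Nekrasov~\cite{BN} found that regularized sums
over these variables reproduce the levels and central charge of the pure spinor
system. The method was developed in~\cite{AABN}, and Gorbounov and
Schechtman~\cite{GS} studied it as a step towards a vertex algebra built on $R$.
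Malikov himself treated Veronese rings, for which he quantized the
\emph{cohomology} of $\Der(R)\oplus\Omega_R$. His later homotopy
theory~\cite{M2} works with the complexes, but assumes $R$ finitely generated. To
our knowledge, the problem has not been decided for any algebra that is not
locally a complete intersection.

We prove three theorems. Since $R$ is only defined up to quasi-isomorphism, we ask
for a dg vertex algebroid whose quasiclassical limit is quasi-isomorphic to
$\Der(R)\oplus\Omega_R$, and we call it a \emph{derived quantization} of $A$.

Theorem~3.3.1 is a criterion valid for every $A$: a derived quantization over $R$
exists if and only if a certain class $c(R)$ vanishes, and this condition does not
depend on $R$. No regularization is involved. Once $\Der(R)$ is resolved by a free
Lie algebroid, the trace in \eqref{div} is only needed for operators of finite
rank.

Theorem~4.1.1 settles the examples that prompted the question. \emph{A cone, or
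multicone, over a flag variety has a derived quantization if and only if it is a
complete intersection.} So no way of summing the divergent series can produce the
expected dg vertex algebra for pure spinors, and for Veronese curves of degree at
least~3 no derived quantization lies behind the construction of~\cite{M1}. The
reason is that a Sugawara argument allows the Casimir operator only finitely many
eigenvalues on the higher homology of $\Omega_R$. The theorem does not affect the
sheaf on the punctured cone~\cite{N} or Movshev's space of states~\cite{Mov},
which are different objects.

One might now guess that complete intersections are the only quantizable
singularities. Theorem~5.1.1 shows otherwise. \emph{The canonical ring of a very
general curve of genus $g\ge13$ has a derived quantization.} Its spectrum is a
normal surface that is not a complete intersection at the vertex.

Section~2 contains the definitions. Sections 3, 4 and 5 prove the three theorems
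in turn, and Section~4 can be read independently of Section~3.

\section{Vertex algebroids and resolutions}

\paragraph{2.1. Conventions.}
Complexes are graded cohomologically, and their differentials are denoted by $D$.
Algebras, brackets and exterior powers are understood in the graded sense.
Multilinear identities are written for even elements, the signs being supplied by
the Koszul rule. A dg module is \emph{semi-free} if it has an exhaustive
increasing filtration, starting from $0$, whose quotients are free on cycles. For
such a module $P$, the functors $\Hom(P,-)$ and $P\otimes-$ preserve
quasi-isomorphisms. An additional grading of $A$ is called the grading by
\emph{weight}; it is unrelated to conformal weight.

A \emph{resolution} of $A$ is a quasi-isomorphism of dg algebras $R\to A$, where
$R=\Sym X$, $X=\bigoplus_{j\ge0}X^{-j}$ and $\dim X^{-j}<\infty$. The module
$\Omega_R$ is semi-free. Put
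\[
T_j(A)=H^{-j}(\Omega_R),\qquad T^i(A)=H^i(\Der(R))=H^i(\Der(R,A)).
\]
Then $T^i(A)=0$ for $i<0$, and $T^0(A)=\Der(A)$ acts on each $T_j(A)$ by Lie
derivatives.

\paragraph{2.2. Vertex algebroids.}
We use the axioms in the form given by Bressler~\cite{Br}. A vertex algebroid
$V=V_0\oplus V_1$ has a map $\partial:V_0\to V_1$ and operations
\[
f*v=f_{(-1)}v,\qquad v(f)=v_{(0)}f,\qquad [v,w]=v_{(0)}w,\qquad
\la v,w\ra=v_{(1)}w .
\]
Here $V_0$ is a commutative algebra, and $V_1$ is a Leibniz algebra acting on it
by derivations. The $V_0$-valued pairing is symmetric and invariant. The map
$\partial$ is an equivariant derivation whose image acts trivially. Finally,
$1*v=v$, $(f*v)(g)=fv(g)$, and
\begin{gather}
f*(g*v)-(fg)*v=v(f)*\partial g+v(g)*\partial f,\label{ax1}\\
[v,f*w]=v(f)*w+f*[v,w],\qquad [v,w]+[w,v]=\partial\la v,w\ra,\label{ax2}\\
\la f*v,w\ra=f\la v,w\ra-v(w(f)),\qquad \la v,\partial f\ra=v(f).\label{ax3}
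\end{gather}
Forms are mapped to $V_1$ by $f\,dg\mapsto f*\partial g$, and we omit this map
from the notation. In a dg vertex algebroid, $D$ is a derivation of all the
operations.

\paragraph{Definition 2.3.}
A \emph{derived quantization} of $A$ is a dg vertex algebroid $V$ with
$H^\bullet(V_0)=A$ such that, for a resolution $R$ and a quasi-isomorphism
$R\to V_0$ inducing the identity of $A$, the total complex of
\[
\Omega_R\longrightarrow V_1\stackrel{\pi}{\longrightarrow}\Der(R,V_0),
\qquad \pi(v)(f)=v(f),
\]
is acyclic. We say that $V$ is a derived quantization \emph{over $R$} if moreover
$V_0=R$ and no nonzero element of $\Omega_R$ is orthogonal to $V_1$.

\medskip
Every resolution admits such a map to $V_0$, and the condition does not depend on
the choice. Indeed, two such maps factor through a third, and a quasi-isomorphism
of resolutions induces quasi-isomorphisms on $\Omega$ and on $\Der(-,V_0)$. If $V$
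is over $R$, then $\Omega_R\subset V_1$, and $V_1/\Omega_R$ is a dg Lie algebroid
whose anchor is a quasi-isomorphism to $\Der(R)$.

For example, let $A$ be cut out of an affine space by a regular sequence $(f_j)$,
and let $R$ be the Koszul complex, $Dy_j=f_j$. The $\beta\gamma$-$bc$ system on
the variables of $R$, with differential $(\sum f_j\partial_{y_j})_{(0)}$, gives a
derived quantization over $R$; see~\cite{M1}.

\paragraph{2.4. Koszul algebras.}
We recall some standard facts~\cite{Av,GKR}. If $A$ is Koszul, its quadratic dual
is the enveloping algebra of a Lie superalgebra $\fl=\bigoplus_{n\ge1}\fl_n$
generated by the odd space $\fl_1=A_1^*$. The Chevalley--Eilenberg algebra of
$\fl$ is a resolution $R$ of $A$, in which $X^{-j}=\fl_{j+1}^*$ has weight $j+1$
and $DX\subset\Sym^2X$.

The cohomology $H^a(\fl,P)$ of a module $P$ is computed by the Koszul complex
$A_\bullet\otimes P$. For $P=\fl$ this complex is $\Der(R,A)$, with
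$A_a\otimes\fl_n$ in degree $n-1$ and weight $a-n$. Thus $T^i(A)_w=0$ for
$w<-i-1$, and
\begin{equation}\label{kos}
T^i(A)_{-i-1}=(\text{center of }\fl)_{i+1},\qquad
T^i(A)_{-i}=\Der(\fl)_i/\operatorname{ad}\fl_i .
\end{equation}

\section{An obstruction class attached to a commutative algebra}

\paragraph{3.1. Free Lie algebroids.}
Fix a resolution $R\to A$. Call a dg Lie algebroid $\CT$ over $R$ \emph{free} if
it has the following form (cf.~\cite{Ka,Nu}). As a graded Lie algebroid it is the
action algebroid $R\otimes\ff$, where $\ff$ is a free Lie algebra acting on $R$.
The space of generators of $\ff$ has an auxiliary grading
$M=\bigoplus_{\nu\ge1}M_\nu$ with $DM_\nu\subset R\otimes\ff_{<\nu}$. It follows
that $D\ff_\nu\subset R\otimes\ff_{<\nu}$, so $\CT$ and its exterior powers are
semi-free $R$-modules.

Every dg Lie algebroid $\CL$ receives a surjective quasi-isomorphism from a free
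one. To construct it, start with $\CT=0$. For each cycle $z\in\CT$ and each
$y\in\CL$ such that $Dy$ is the image of $z$, adjoin a generator $x$ with $Dx=z$
and $x\mapsto y$. Give $x$ a $\nu$-degree larger than those occurring in $z$, and
repeat the process countably many times. Induction on $\nu$ also shows that maps
from a free algebroid lift through surjective quasi-isomorphisms.

For a dg $\CT$-module $P$, let
$C^m(\CT,P)=\Hom_R(\Lambda^m\CT,P)=\Hom(\Lambda^m\ff,P)$. Let $d$ be the
Chevalley--Eilenberg differential, and let $Z^m(\CT,P)\subset C^m(\CT,P)$ be its
kernel, a complex with respect to $D$. Write $C^{\ge m}$ for the product total
complex of $C^m\to C^{m+1}\to\cdots$, with $C^m$ shifted into degree $m$. We omit
$P$ if $P=R$, and we put $\CT^\vee=C^1(\CT)$.

\paragraph{Lemma 3.1.1.}
{\it If $\CT$ is free, then $Z^m(\CT,P)[-m]\to C^{\ge m}(\CT,P)$ is a
quasi-isomorphism for $m=1,2$. If $P$ is acyclic, so is $Z^1(\CT,P)$.}

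\begin{proof}
Filter cochains by requiring them to vanish on arguments of total $\nu$-degree
less than $n$. This filtration is complete. On the associated graded complex only
the bracket of $\ff$ and the differential of $P$ survive. A 1-cocycle is
determined by its values on $M$, which are arbitrary. So for $m=1$ the associated
graded map is $\Hom(M,P)[-1]\to\Hom(\Lambda^{\ge1}\ff,P)$. This is a
quasi-isomorphism, since $H_1(\ff)=M$ and $H_{>1}(\ff)=0$. The case $m=1$ and the
last assertion follow. The case $m=2$ follows from $m=1$, because $H^2(\ff,P)=0$
gives $C^1/Z^1\cong Z^2$.
\end{proof}

A free $\CT$ is a \emph{model} if its anchor $\CT\to\Der(R)$ is a
quasi-isomorphism and $\Omega_R\to\CT^\vee$ is injective. Injectivity is automatic
when the image of the anchor contains all partial derivatives, so models exist.
The identity
\begin{equation}\label{cartan}
\Lie_{f\tau}\omega=f\Lie_\tau\omega+\omega(\tau)\,df
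\end{equation}
shows that $Q=\CT^\vee/\Omega_R$ is a $\CT$-module.

Since $\CT$ is semi-free, $\Omega_R\to\CT^\vee$ represents the biduality map of
the cotangent complex. If $A$ is Gorenstein, it is a dualizing complex over
itself, and so $Q$ is acyclic~\cite[V.2.1]{Ha}.

\paragraph{3.2. Vertex extensions.}
In this subsection $\CT$ is any dg Lie algebroid whose underlying graded algebroid
is an action algebroid $R\otimes\fa$. Let $\Omega$ be $\Omega_R$ or $\CT^\vee$. An
\emph{$\Omega$-extension} of $\CT$ is a graded vertex algebroid $V$, with no
differential for the moment, such that $V_0=R$ and there is an exact sequence
\[
0\to\Omega\to V_1\to\CT\to0,\qquad v\mapsto\bar v .
\]
The projection must respect $*$, the bracket and the action on $R$, and we require
\[
\partial f=df,\qquad f*\omega=f\omega,\qquad \la v,\omega\ra=\omega(\bar v),
\qquad [v,\omega]=\Lie_{\bar v}\omega .
\]
Extensions can be pulled back in $\CT$ and pushed out in $\Omega$,
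cf.~\cite{GMS,Br}.

For an invariant symmetric form $\kappa:\fa\otimes\fa\to\BC$ there is a standard
$\Omega_R$-extension $V(\fa,\kappa)$, with $V_1=\Omega_R\oplus R*\fa$. In it $\fa$
is a Lie subalgebra on which the pairing is $\kappa$. This is the push-out
of~\cite{GMS}, \cite[3.7.1]{M1}; equivalently, it is the conformal weight $\le1$
part of the semidirect product of the affine vertex algebra of $(\fa,\kappa)$ with
the jet algebra of $R$. Let $\widehat V$ be the induced $\CT^\vee$-extension. The
next lemma follows the usual classification of exact Courant algebroids.

\paragraph{Lemma 3.2.1.}
{\it
\begin{enumerate}\itemsep=0pt
\item[(a)] A $\CT^\vee$-extension equipped with a bracket preserving lift
$\fa\to V_1$ on which the pairing is $\kappa$ is uniquely isomorphic to
$\widehat V$ with its standard lift.
\item[(b)] The derivations of $\widehat V$ that induce zero on $R$, $\CT^\vee$ and
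$\CT$ are the maps $v\mapsto\iota_{\bar v}\gamma$ with $\gamma\in Z^2(\CT)$.
\item[(c)] If $\fa$ is a free Lie algebra, all $\CT^\vee$-extensions are
isomorphic.
\end{enumerate}}

\begin{proof}
(a) Such an extension is $\CT^\vee\oplus R*\fa$, and \eqref{ax1}--\eqref{ax3}
determine all the operations.

(b) Such a derivation is given by a map $\CT\to\CT^\vee$. Compatibility with $*$,
with the pairing and with the bracket says that this map is, respectively,
$R$-linear, alternating and closed.

(c) Choose a linear lift $s:\fa\to V_1$. After subtracting
$\frac12\la s(a),s(\cdot)\ra\in\Hom(\fa,R)=\CT^\vee$ from $s(a)$, we may assume
that $s$ is isotropic. Then $[sa,sb]-s[a,b]=H(a,b,\cdot)$, where
$H(a,b,c)=\la[sa,sb],sc\ra$. The cochain $H$ is alternating by \eqref{ax2} and
invariance, and closed by the Leibniz identity. Adding a 2-cochain $\eta$ to $s$
changes $H$ by $\pm d\eta$. Since $H^3(\fa,R)=0$, we can achieve $H=0$ and
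apply~(a) with $\kappa=0$.
\end{proof}

The advantage of $\CT^\vee$ over $\Omega_R$ is that
$\widehat V_1=\CT^\vee\oplus\fa^\perp$, as $\fa$-modules. Let $\tau^\perp$ be the
unique lift of $\tau\in\CT$ to $\fa^\perp$. By \eqref{ax3}, $(fa)^\perp$ equals
$f*a$ minus the cochain $b\mapsto f\kappa(a,b)-a(b(f))$. Hence
\begin{equation}\label{perp}
\la(fa)^\perp,(gb)^\perp\ra=-a(g)\,b(f)-fg\,\kappa(a,b),\qquad a,b\in\fa .
\end{equation}
The first term is minus the trace of the product of the rank one operators
$df\otimes a$ and $dg\otimes b$. It takes the place of \eqref{div}.

\paragraph{Lemma 3.2.2.}
{\it The differential of $(R,\CT,\CT^\vee)$ lifts to a derivation $\widetilde D$
of $\widehat V$ such that $\widetilde Da=(Da)^\perp$ for $a\in\fa$. Its square is
given by a $D$-closed element $\beta\in Z^2(\CT)$ of degree $2$, and
\begin{equation}\label{beta}
\beta(a,b)=\pm\la(Da)^\perp,(Db)^\perp\ra,\qquad a,b\in\fa .
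\end{equation}}

\begin{proof}
Adjoin a scalar $\epsilon$ of degree $-1$, so that $1+\epsilon D$ is an
automorphism of $(R,\CT)$. Lift its restriction to $\fa$ by
$a\mapsto a+\epsilon(Da)^\perp$. This lift preserves the pairing. It also
preserves the bracket, because both sides of
\[
(D[a,b])^\perp=[(Da)^\perp,b]+[a,(Db)^\perp]
\]
lie in $\fa^\perp$ and have the same image in $\CT$. By Lemma~3.2.1(a) it extends
to an automorphism $1+\epsilon\widetilde D$. Part~(b) of that lemma applies to
$\widetilde D^2$, which commutes with $\widetilde D$. Formula \eqref{beta} results
from applying $\widetilde D$ to $\la\widetilde Da,b\ra=0$.
\end{proof}

\paragraph{3.3. The criterion.}
Let $\CT=R\otimes\ff$ be a model, and take $\kappa=0$. The quotient
$\widehat V_1/\Omega_R$ is a Lie algebroid, an extension of $\CT$ by $Q$. The
preimage in $\widehat V_1$ of a Lie algebroid splitting $\sigma$ is an
$\Omega_R$-extension. By Lemma~3.2.1(c), every $\Omega_R$-extension arises in this
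way. One splitting comes from $V(\ff,0)$, and all splittings form a torsor over
the degree $0$ part of $Z^1(\CT,Q)$.

For $\gamma\in Z^2(\CT)$ define $\bar\gamma\in Z^1(\CT,Q)$ by
$\bar\gamma(\tau)=\iota_\tau\gamma\bmod\Omega_R$. Form the complex
\[
\CK(\CT)=Z^2(\CT)\oplus Z^1(\CT,Q)[-1],\qquad
D(\gamma,\eta)=(D\gamma,\ \bar\gamma-D\eta).
\]
Given any lift $\widetilde D$ of $D$ and any splitting $\sigma$, put
$\beta=\widetilde D^2$ and $\chi=\widetilde D\sigma-\sigma D$. Then
$D\chi=\bar\beta$, so $(\beta,\chi)$ is a 2-cocycle of $\CK(\CT)$. Any other
choice has the form $(\widetilde D+\gamma,\sigma-\eta)$, and it changes the
cocycle by $D(\gamma,\eta)$. We therefore have a class
\[
c(\CT)=[(\beta,\chi)]\in H^2(\CK(\CT)).
\]
By construction, $c(\CT)=0$ if and only if $\CT$ has an $\Omega_R$-extension with
a square zero lift of $D$. We call this a \emph{dg $\Omega_R$-extension}.

\paragraph{Theorem 3.3.1.}
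{\it
\begin{enumerate}\itemsep=0pt
\item[(a)] Up to isomorphism, the group $H^2(\CK(\CT))$ and its element
$c(R)=c(\CT)$ do not depend on the model.
\item[(b)] The algebra $A$ has a derived quantization over $R$ if and only if
$c(R)=0$.
\item[(c)] If this holds for one resolution of $A$, it holds for all.
\item[(d)] If $A$ is Gorenstein, then $H^2(\CK(\CT))=H^4(C^{\ge2}(\CT))$, and
$c(R)$ is the class of \eqref{beta}.
\end{enumerate}}

\begin{proof}
(a) Fix a model $\CT$ with surjective anchor. The anchor of any model $\CT_1$
lifts to a quasi-isomorphism $u:\CT_1\to\CT$, which is a homotopy equivalence of
semi-free $R$-modules. It induces quasi-isomorphisms on $Q$ and on all the
complexes $C^m$. By Lemma~3.1.1, $u^*:\CK(\CT)\to\CK(\CT_1)$ is a
quasi-isomorphism. Pulling $(\widehat V,\widetilde D,\sigma)$ back along $u$ and
pushing it out along $\CT^\vee\to\CT_1^\vee$ shows that $u^*c(\CT)=c(\CT_1)$.

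(b) A dg $\Omega_R$-extension of a model is a derived quantization over $R$.
Conversely, let $V$ be a derived quantization over $R$. Choose a surjective
quasi-isomorphism $\CT_1\to V_1/\Omega_R$ with $\CT_1$ free. Then $\CT_1$ is a
model, and $V$ pulls back to a dg $\Omega_R$-extension of it.

(c) Let $V$ be over $R$, and let $R'$ be another resolution. A quasi-isomorphism
$R\to R'$ extends to a surjection of resolutions $p:R''=R\otimes S\to R'$, where
$S=\Sym(Y\oplus DY)$. The standard extension attached to the span of the partial
derivatives of $S$ has an obvious differential, and its conformal weight 1 part is
acyclic. Its tensor product with $V$, truncated to conformal weights $\le1$, is a
derived quantization over $R''$. By (a) and (b), there is also one, $V''$, with
surjective anchor.

Let $I=\ker p$, and let $\Der(p)\subset\Der(R'')$ consist of the derivations that
preserve $I$. Both maps $\Der(R'')\leftarrow\Der(p)\to\Der(R')$ are
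quasi-isomorphisms, and the second is surjective~\cite[Section~8]{Hi}. Resolve the
preimage of $\Der(p)$ in $V''_1/\Omega_{R''}$ by a free algebroid $R''\otimes\ff$,
and let $W$ be the pull-back of $V''$ to it. By \eqref{ax1}--\eqref{ax3},
$I\oplus(I*W_1+\partial I)$ is a dg ideal of $W$. Its conformal weight 1 part is
an extension of $I\otimes\ff$ by $I\Omega_{R''}+dI$. The quotient is therefore a
dg $\Omega_{R'}$-extension of the model $R'\otimes\ff$.

(d) Here $Q$ is acyclic, so this follows from Lemma~3.1.1.
\end{proof}

\section{The case of a cone over a flag variety}

\paragraph{4.1. Set-up.}
Let $G$ be a connected semisimple group, and let $L(\lambda)$ denote its simple
module of highest weight $\lambda$. Fix nonzero dominant weights
$\lambda_1,\dots,\lambda_r$, and consider the algebra
\begin{equation}\label{cone}
A=\bigoplus_{n\in\mathbb Z_{\ge0}^r}L(\lambda(n)),\qquad
\lambda(n)=\sum_i n_i\lambda_i,
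\end{equation}
with the Cartan multiplication. It is Koszul with respect to the weight
$\sum n_i$; see \cite{IM,Bez} and \cite[Section~3.5]{BK}. For $r=1$, $\Spec A$ is
the closure of an orbit of highest weight vectors. For the fundamental weights,
$A$ is the ring of functions on the base affine space.

\paragraph{Theorem 4.1.1.}
{\it The algebra \eqref{cone} has a derived quantization if and only if it is a
complete intersection.}

\medskip
Here $V_0$ is arbitrary, and $V$ is not assumed to carry a weight grading or an
action of $G$. The cone of pure spinors in ten dimensions has codimension 5 and 10
independent quadratic equations. The cone over the Veronese curve of degree $N$
has codimension $N-1$ and $\binom N2$ such equations. We obtain:

\paragraph{Corollary 4.1.2.}
{\it Neither the cone of pure spinors in ten dimensions nor the cone over a
Veronese curve of degree $N\ge3$ has a derived quantization.}

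\paragraph{4.2. Quadratic relations among vector fields.}
The proof rests on a necessary condition that applies to every $A$.

\paragraph{Proposition 4.2.1.}
{\it Suppose that $A$ has a derived quantization. Let
$\xi_k,\eta_k,\zeta\in\Der(A)$ be finitely many derivations such that
$\sum\xi_k\eta_k+\zeta=0$ as an operator on $A$. Then for any resolution $R$ there
is an $R$-linear chain map $\varphi:\Omega_R\to\Omega_R$ that induces
$\sum\Lie_{\xi_k}\Lie_{\eta_k}+\Lie_\zeta$ on $T_j(A)$ for all $j>0$.}

\begin{proof}
Let $V$ be a derived quantization. Put $B=V_0$ and choose $R\to B$ as in
Definition~2.3. For $\xi\in\Der(R,B)$ define $\Lie_\xi:\Omega_R\to\Omega_B$ by
$g\,dh\mapsto\xi(g)\,dh+g\,d\xi(h)$. Formula \eqref{cartan} remains valid.

\emph{Step 1: making $\pi$ surjective.} Choose an acyclic complex $Y$ with a
surjective chain map $\pi:Y\to\Der(R,B)$. Put $\widetilde V=V_1\oplus(R\otimes Y)$
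and
\[
\pi(g\otimes y)=g\pi(y),\qquad
f*(g\otimes y)=fg\otimes y+y(f)\,dg+y(g)\,df .
\]
Substitution shows that \eqref{ax1} holds on $\widetilde V$ for $f,g\in R$. Hence
$K=\ker\pi\subset\widetilde V$ is a dg $R$-module. By Definition~2.3,
$\Omega_R\to K$ is a quasi-isomorphism. Since $\Der(R,B)$ has no cohomology in
negative degrees,
\begin{equation}\label{neg}
T_j(A)=H^{-j}(K)=H^{-j}(\widetilde V)=H^{-j}(V_1),\qquad j>0 .
\end{equation}

\emph{Step 2: lifting second order operators.} Let $\CD$ be the complex of
differential operators $\Delta:R\to B$ of order $\le2$ with $\Delta(1)=0$. The
symbol $b(f,g)=\Delta(fg)-f\Delta(g)-g\Delta(f)$ of such an operator is a
symmetric biderivation. For $\omega=g\,dh\in\Omega_R$ and $f\in R$ put
\[
b_\omega=g\,b(h,\cdot)\in\Der(R,B),\qquad
\psi(f,\omega)=\Delta(f)\,\omega+\Lie_{b_{df}}\omega .
\]
Let $\CS$ be the complex of pairs $(\Delta,\Phi)$, where $\Delta\in\CD$ and
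$\Phi:\Omega_R\to\widetilde V$ is a $\BC$-linear map such that
\begin{equation}\label{adm}
\pi\Phi(\omega)=b_\omega,\qquad \Phi(f\omega)=f*\Phi(\omega)+\psi(f,\omega).
\end{equation}
We claim that the following sequence is exact:
\begin{equation}\label{ses}
0\to\Hom_R(\Omega_R,K)\to\CS\to\CD\to0 .
\end{equation}
Only surjectivity needs proof. From $b_{d(fg)}=fb_{dg}+gb_{df}$ and \eqref{cartan}
we get
\[
\psi(fg,\omega)-f\psi(g,\omega)-\psi(f,g\omega)=b_\omega(f)\,dg+b_\omega(g)\,df .
\]
If $\pi v=b_\omega$, the right side equals $f*(g*v)-(fg)*v$ by \eqref{ax1}.
Therefore
\[
f\cdot(\omega,v)=(f\omega,\ f*v+\psi(f,\omega))
\]
is an associative action of $R$ on the space of pairs $(\omega,v)$ with
$\pi v=b_\omega$. By Step~1, this graded module surjects onto the free graded
module $\Omega_R$. A section gives the required $\Phi$.

\emph{Step 3: a closed $\Delta\in\CD$ of degree $0$ that induces zero on $A$ is
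exact.} Let $J$ be the kernel of $R\otimes R\to R$. Then $\CD=\Hom_R(J/J^3,B)$.
The module $J/J^3$ is an extension of $\Omega_R$ by $\Sym^2\Omega_R$, so it is
semi-free on generators of degree $\le0$. Hence
$H^0(\CD)=\Hom_A(H^0(J/J^3),A)$. The claim follows because $H^0(J/J^3)$ is
generated by the elements $1\otimes f-f\otimes1$, $f\in R^0$.

\emph{Step 4: the Sugawara construction.} For $f\in B$ and $v\in V_1$ put
$f\circ v=f*v+\partial(v(f))$; this is $v_{(-1)}f$. By \eqref{ax1},
\[
(fg)\circ v=f*(g\circ v)+g\,d(v(f)).
\]
Given cycles $v,w\in V_1$ of degree $0$, set
\begin{equation}\label{sug}
\Delta(f)=v(w(f)),\qquad
\Phi(\omega)=[v,[w,\omega]]+\la v,\omega\ra\circ w+\la w,\omega\ra\circ v .
\end{equation}
Then $b_{df}=v(f)\pi(w)+w(f)\pi(v)$, so $\pi\Phi(\omega)=b_\omega$. Moreover,
\begin{align*}
\Phi(f\omega)-f*\Phi(\omega)={}&\Delta(f)\,\omega+v(f)\Lie_w\omega+w(f)\Lie_v\omega\\
&+\la v,\omega\ra\,d(w(f))+\la w,\omega\ra\,d(v(f)),
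\end{align*}
which is $\psi(f,\omega)$ by \eqref{cartan}. Thus \eqref{sug} is a cycle of $\CS$.
So is $(\pi(u),[u,\cdot])$ for any cycle $u\in V_1$ of degree $0$.

Since $H^1(\Omega_R)=0$, the derivations $\xi_k,\eta_k,\zeta$ lift to cycles
$v_k,w_k,u\in V_1$. Let $(\Delta,\Phi)$ be the sum of the corresponding cycles of
$\CS$. By Step~3, $\Delta$ is exact. By \eqref{ses}, $\Phi$ is then homotopic to
an $R$-linear chain map $\Omega_R\to K$. Up to homotopy, this map lifts to an
$R$-linear chain map $\varphi:\Omega_R\to\Omega_R$.

It remains to compute $\Phi$ on \eqref{neg}. If $\omega$ is a cycle of negative
degree, then $\la v,\omega\ra$ is a boundary in $B$. So the last two terms of
\eqref{sug} do not contribute. The operator $[v,\cdot]=\Lie_{\pi(v)}$ depends on
cohomology only on the class of $\pi(v)$ in $\Der(A)$, and is the Lie derivative
along that class.
\end{proof}

\paragraph{4.3. Proof of Theorem 4.1.1.}
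Complete intersections were dealt with after Definition~2.3. Suppose that
\eqref{cone} has a derived quantization. Let $R$ be the resolution of Section~2.4;
the group $G\times(\BC^*)^r$ acts on it.

\paragraph{4.3.1. The Casimir operator has finitely many eigenvalues.}
The Casimir element $\mathrm{Cas}$ acts on $L(\lambda(n))$ by
$q(n)=(\lambda(n),\lambda(n)+2\rho)$. This is a quadratic polynomial in $n$
without constant term. If $E_1,\dots,E_r$ are the Euler derivations, the operator
\[
\Gamma=\mathrm{Cas}-q(E_1,\dots,E_r)
\]
vanishes on $A$. By Proposition~4.2.1, its action on $\bigoplus_{j>0}T_j(A)$ is
induced by an $R$-linear chain map $\varphi$. Since $\Gamma$ preserves the weight,
we may replace $\varphi$ by its component of weight $0$.

For every variable of $R$, the weight and the degree add up to $1$. Hence
$\varphi(dx)=d(\theta x)$ for a graded linear map $\theta:X\to X$. We claim that
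such a chain map vanishes if $\theta$ vanishes on $X^0$. Let $x\in X^{-j}$ with
$j>0$. By induction on $j$ we have $\varphi(dDx)=0$, whence $D\theta x=0$. A cycle
of negative degree in $R$ is a boundary, and boundaries lie in $\Sym^{\ge2}X$.
Thus $\theta x=0$, as claimed.

Consequently $\varphi$ is annihilated by the characteristic polynomial of
$\theta|_{X^0}$. So $\Gamma$ has finitely many eigenvalues on
$\bigoplus_{j>0}T_j(A)$.

\paragraph{4.3.2. The homology of $\Omega_R$ is bounded.}
If $\mu$ is a $G$-weight of $\Omega_R$ in multidegree $n$, then $\lambda(n)-\mu$
is a sum of simple roots. Call their number the \emph{depth}. This is an additive
grading, and $\fl$ carries the dual grading. On a constituent $L(\mu)$ of
multidegree $n$, the operator $\Gamma$ acts by
\[
-(\lambda(n)-\mu,\ \lambda(n)+\mu+2\rho)\ \le\ -(\lambda(n)-\mu,\ 2\rho).
\]
By 4.3.1, the highest weight vectors of $\bigoplus_{j>0}T_j(A)$ therefore have
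depth at most some $h$.

The depth $0$ part of $A$ is a polynomial ring in $r$ variables. So the $r$
generators of $U\fl$ of depth $0$ anticommute and square to zero. It follows that
$\fl_{\ge2}$ has no elements of depth $0$, and that a nonzero monomial of depth
$\le h$ in $U\fl$ has length at most $h+r(h+1)$. Thus a monomial of depth $\le h$
in $\Omega_R$ has at most $h$ factors of negative degree, and the degree of each
is bounded. Hence $T_j(A)=0$ for $j\gg0$.

\paragraph{4.3.3. End of the proof.}
We finish with a Hilbert series argument, in the spirit of Avramov and
Herzog~\cite{AH}. Put $e_n=(-1)^{n-1}\dim\fl_n$ and $e(t)=\sum e_nt^n$. The Euler
characteristics of $R$ and $\Omega_R$ give
\[
H_A(t)=\prod_n(1-t^n)^{-e_n},\qquad \sum_j(-1)^jH_{T_j(A)}(t)=H_A(t)\,e(t).
\]
Each $T_j(A)$ is a finitely generated $A$-module, so $e(t)$ is rational by 4.3.2.
Write $H_A(t)=(1-t)^{-\dim A}\prod_i(1-\alpha_it)$ and $F(t)=tH_A'(t)/H_A(t)$.
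With $\mu$ now the M\"obius function, we have
\[
te'(t)=\sum_{k\ge1}\mu(k)F(t^k),\qquad
ne_n=\sum_{m|n}\mu(n/m)\Big(\dim A-\sum_i\alpha_i^m\Big).
\]

Suppose $H_A$ has a zero in the open unit disc, and let $t_0$ be one of least
modulus. The terms with $k\ge2$ sum to a function holomorphic for
$|t|<|t_0|^{1/2}$. Hence $e'$ has a simple pole at $t_0$, which is impossible for
the derivative of a rational function. Thus all $|\alpha_i|\le1$, and $|ne_n|$ is
at most a constant times the number of divisors of $n$. So $e_n=0$ for $n\gg0$.

The minimal resolution $R$ therefore has finitely many variables. By Gulliksen's
theorem~\cite[Section~7.3]{Av}, this happens only if $A$ is a complete
intersection. \hfill$\square$

\section{The case of a canonical ring}

\paragraph{5.1. Set-up.}
Let $C$ be a smooth projective non-hyperelliptic curve of genus $g\ge3$, and let
\[
A=\bigoplus_{n\ge0}H^0(C,\omega_C^{\,n}),\qquad \fm=A_{>0}.
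\]
This is a normal Gorenstein domain of dimension 2, and
\begin{equation}\label{lc}
H^2_\fm(A)_n=H^1(C,\omega_C^{\,n})=(A_{1-n})^* .
\end{equation}
For $g\ge6$ it is not a complete intersection. Indeed, by adjunction the degrees
$d_i\ge2$ of its $g-2$ equations would have to satisfy $\sum(d_i-1)=3$. Let $R$ be
a weight graded resolution of $A$, and let $E$ be the Euler derivation.

\paragraph{Theorem 5.1.1.}
{\it Let $C$ be a very general curve of genus $g\ge13$. For every $k\in\BC$ there
is a derived quantization of $A$ over $R$ in which $E$ lifts to a cycle $J$ with
$\la J,J\ra=k$.}

\medskip
As usual, ``very general'' means outside a countable union of proper closed
subsets of the moduli space. The level $k$ is arbitrary, so it is not dictated by
any regularized sum over the variables of $R$. In Section~5.2 we deduce the
theorem from the condition
\begin{equation}\label{rigid}
\bigoplus_{i+w\le0}T^i(A)_w=\BC E .
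\end{equation}
Sections 5.3 and 5.4 verify this condition.

\paragraph{5.2. Construction of the quantization.}
Assume \eqref{rigid}. Weight homogeneous derivations span a dg Lie subalgebroid of
$\Der(R)$. The inclusion is a quasi-isomorphism, since both complexes are
quasi-isomorphic to $\Der(R,A)$. Resolve this subalgebroid as in Section~3.1, but
start from $RE$ and adjoin weight homogeneous generators. The result is
\[
\CT=R\otimes\fa,\qquad \fa=\BC E\ltimes\ff,\qquad DE=0,\qquad
D\ff_\nu\subset R\otimes(\BC E\oplus\ff_{<\nu}).
\]
As before, $\Omega_R\to\CT^\vee$ is injective with acyclic cokernel.

Define an invariant form on $\fa$ by $\kappa(E,E)=k$ and $\kappa(\ff,\fa)=0$.
Lemma~3.2.2 gives a derivation $\widetilde D$ of $\widehat V$ with
$\widetilde DE=0$. Hence $\iota_E\beta=0$. Since $\beta$ is closed, also
$\Lie_E\beta=0$. So $\beta$ is a \emph{basic} cochain, where the basic cochains
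are the weight $0$ parts
\[
C^m_b=\Hom_R(\Lambda^m(\CT/RE),R)_0=\Hom(\Lambda^m\ff,R)_0 .
\]
Let $Z^2_b\subset C^2_b$ be the kernel of $d$. The proof of Lemma~3.1.1 applies to
basic cochains without change and gives $H^2(Z^2_b)=H^4(C_b^{\ge2})$.

\paragraph{Lemma 5.2.1.}
{\it $H^{4-m}(C^m_b)=0$ for all $m\ge2$.}

\begin{proof}
Let $P=(\CT/RE)\otimes_RA$. This is a semi-free complex of graded $A$-modules, and
$C^m_b$ is quasi-isomorphic to $\Hom_A(\Lambda^mP,A)_0$. The cohomology of $P$ is
$T^\bullet(A)/AE$.

Away from the vertex, $\Spec A$ is a smooth surface on which $E$ does not vanish.
There $P$ is quasi-isomorphic to a line bundle in degree $0$, so $\Lambda^mP$ is
acyclic for $m\ge2$. Hence $\Hom_A(\Lambda^mP,A[f^{-1}])$ is acyclic for every
homogeneous $f\in\fm$. Using the \v Cech complex of a homogeneous system of
parameters, we may therefore replace the target $A$ by $H^2_\fm(A)[-2]$. By
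\eqref{lc},
\begin{equation}\label{dual}
H^{4-m}(C^m_b)=\big(H^{m-2}(\Lambda^mP)_1\big)^* .
\end{equation}

Let $s$ be the sum of degree and weight. By \eqref{rigid}, the cohomology of $P$
lies in $s\ge1$. Let $P'\subset P$ be the sum of the part with $s\ge2$ and a
bigraded complement to the boundaries in the part with $s=1$. Then $P'$ is a
quasi-isomorphic dg submodule. Its bar resolution
$\bigoplus_pA\otimes\fm[1]^{\otimes p}\otimes P'$ also lies in $s\ge1$, because
$\fm[1]$ lies in $s\ge0$. Thus the cohomology of $P^{\otimes m}$, and of its
direct summand $\Lambda^mP$, lies in $s\ge m$. But the group on the right of
\eqref{dual} has $s=m-1$.
\end{proof}

By the lemma, the components of a 4-cocycle of $C_b^{\ge2}$ can be removed one
after another, so $H^4(C_b^{\ge2})=0$. Therefore $\beta=-D\gamma$ for some
$\gamma\in Z^2_b$ of degree $1$. The derivation $\widetilde D+\gamma$ has square
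zero and kills $J=E\in\fa\subset\widehat V_1$. The complex
$\widehat V_1/\Omega_R$ is an extension of $\CT$ by an acyclic complex. So
$\widehat V$ with this differential is a derived quantization over $R$, and
$\la J,J\ra=k$.

\paragraph{5.3. Stanley--Reisner rings.}
We shall establish \eqref{rigid} by degeneration. Let $\Sigma$ be a triangulation
of the 2-sphere that is flag (every clique spans a simplex) and has no induced
4-cycle. For a vertex $v$, let $\lk v$ be its set of neighbors, and put
$\st v=\lk v\cup\{v\}$. Each $\lk v$ is an induced cycle of length $\ge5$.

The Stanley--Reisner ring $A_\Sigma$ is Koszul~\cite{Fr}. We also use that the
Stanley--Reisner ring of an $(r-1)$-sphere is Gorenstein of dimension $r$, with
canonical module generated in weight $0$~\cite{St}. For general results on the
cotangent cohomology of these rings see~\cite{AC,IMP}. The proof below imitates
the study of automorphisms of right-angled Coxeter groups.

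\paragraph{Lemma 5.3.1.}
{\it $T^i(A_\Sigma)_w=0$ for $i\ge1$ and $w\le-i$.}

\begin{proof}
By \eqref{kos}, we must show that $\fl$ has no center in degrees $\ge2$, and that
its derivations of positive degree are inner.

The algebra $U=U\fl$ has a generator $e_v$ for each vertex. The relations are
$e_v^2=0$, and $e_ve_{v'}+e_{v'}e_v=0$ for each edge $vv'$. Reduced words give a
basis $\{e_z\}$ of $U$, defined up to signs and indexed by the right-angled
Coxeter group $W$ of $\Sigma$. For a set $S$ of vertices, let $\fl_S$, $U_S$,
$W_S$, $A_S$ be the objects attached to the induced subcomplex. Let $\fl^{(p)}$
and $U^{(p)}$ be the parts of positive degree in the generator $e_p$.

\medskip
\emph{Claim. Suppose that $S$ spans an $(r-1)$-sphere, that $p\notin S$, and that
the neighbors of $p$ in $S$ form a clique, possibly empty. Then
$H^a(\fl_S,\fl^{(p)})=0$ for $a<r$.}

\medskip
First, $H^a(\fl_S,U_S)=0$ for $a<r$, where $U_S$ is the regular module. Indeed,
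the Koszul complex $A_S\otimes U_S$ also computes
$\operatorname{Ext}_{A_S}(\BC,A_S)$. The latter is one-dimensional, of degree $r$
and weight $0$, and so comes from $(A_S)_r\otimes(U_S)_r$.

By the Poincar\'e--Birkhoff--Witt theorem, $\fl^{(p)}$ is a direct summand of the
adjoint module $U^{(p)}$. This module is the direct sum of the spaces
$U_Se_zU_S$, where $z$ runs over the shortest representatives of
$W_S\backslash W/W_S$ that contain the letter $p$. Fix such a $z$, and put
$I=S\cap zSz^{-1}$. Every element of $W_SzW_S$ is uniquely a reduced product
$xzy$, with $x,y\in W_S$ and $x$ shortest in $xW_I$~\cite[Section~2.3.2]{AB}.
Since $W$ is right-angled, $I$ consists of the vertices of $S$ adjacent to all
letters of $z$. So $I$ is a clique, and $U_I$ is an exterior algebra.

The space $e_zU_S$ is stable under the adjoint action of $U_I$. The map
\[
U_S\otimes_{U_I}e_zU_S\to U_Se_zU_S,\qquad u\otimes m\mapsto\operatorname{ad}(u)m,
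\]
is an isomorphism, because $\operatorname{ad}(e_x)(e_ze_y)=\pm e_xe_ze_y$ modulo
terms with shorter $x$. Every module over an exterior algebra has a right
resolution by free modules. Inducing from $U_I$ to $U_S$, we get a right
resolution of $U_Se_zU_S$ by free $U_S$-modules. The Claim follows.

For $r=1$ the Claim says the following.
\begin{itemize}
\item[(i)] Let $a,b$ be distinct non-adjacent vertices, and let $p\ne a,b$ be a
vertex not adjacent to both. Then no nonzero element of $\fl^{(p)}$ commutes with
both $e_a$ and $e_b$.
\end{itemize}
Given vertices $p\neq v$, such a pair $a,b$ can be found in $\lk v$. For
$p\notin\st v$ this holds because there are no induced 4-cycles. For $p\in\lk v$
it holds because $\lk v$ has length $\ge5$. Hence:
\begin{itemize}
\item[(ii)] The centralizer of $\fl_{\lk v}$ in $\fl$ is $\BC e_v$.
\end{itemize}
This disposes of the center. It also shows that a derivation of positive degree
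that kills $\fl_{\lk v}$ must kill $e_v$.

Let $\delta$ be a derivation of positive degree. We may assume that it is
homogeneous of multidegree $\alpha$. Choose a vertex $p$ with $\alpha_p>0$, so
that $\delta$ takes values in $\fl^{(p)}$. For $v\notin\st p$, the Claim applies
to $S=\lk v$ with $r=2$. It gives $u_v\in\fl_\alpha$ such that
$\delta=\operatorname{ad}u_v$ on $\fl_{\lk v}$, and hence on $\fl_{\st v}$.

Let $v,v'\notin\st p$ be adjacent, and let $a,b$ be the third vertices of the two
triangles containing $vv'$. Then $u_v-u_{v'}$ commutes with $e_a$ and $e_b$, so it
vanishes by~(i). The vertices outside $\st p$ span a connected subcomplex, since
this subcomplex is a deformation retract of the complement of a closed disc in the
sphere. Thus all the $u_v$ equal one element $u$.

A neighbor of $p$ has only three neighbors in $\st p$, so it lies in $\st v$ for
some $v\notin\st p$. Therefore $\delta-\operatorname{ad}u$ kills every generator
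other than $e_p$. By~(ii) it kills $e_p$ too.
\end{proof}

\paragraph{5.4. End of the proof of Theorem 5.1.1.}
For $g\ge13$ there is a sphere $\Sigma$ as above with $g+1$ vertices. One can take
the dual of a fullerene with 12 pentagons and $g-11$ hexagons: fullerenes exist
with any number of hexagons except one, and they have no 3-belts or
4-belts~\cite{BuE}.

Let $\ell$ be the sum of the variables of $A_\Sigma$. It is a nonzerodivisor, so
$A'=A_\Sigma/(\ell)$ is Gorenstein of dimension 2 with canonical module $A'(1)$.
The curve $C_0=\operatorname{Proj}A'$ has a line for each triangle of $\Sigma$ and
a node for each edge; it is a graph curve in the sense of~\cite{BaE}. Since
$\omega_{C_0}=\mathcal O(1)$ and $A'$ has depth 2, the curve $C_0$ is stable of
genus $g$, and $A'$ is its canonical ring.

If $R_\Sigma$ resolves $A_\Sigma$, then $R_\Sigma[y]$ with $Dy=\ell$ resolves
$A'$. The complex $\Der(R_\Sigma[y],A')$ is an extension of $\Der(R_\Sigma,A')$ by
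$A'\partial_y$, which lies in degree 1 and weights $\ge-1$. There is also an exact
sequence
\[
T^i(A_\Sigma)_w\to H^i(\Der(R_\Sigma,A'))_w\to T^{i+1}(A_\Sigma)_{w-1}.
\]
Lemma~5.3.1 now gives
\begin{equation}\label{van}
T^i(A')_w=0\qquad\text{for } i\ge1,\ \ w\le-i,\ \ (i,w)\ne(1,-1).
\end{equation}

Put $C_0$ in a family of stable curves over an irreducible affine variety $Z$ that
dominates the moduli space. The canonical rings of the fibers are the fibers of a
flat finitely generated graded $\mathcal O(Z)$-algebra. A graded resolution of
this algebra over $\mathcal O(Z)$ restricts to a resolution of each fiber. So for
each $w$, the groups $T^\bullet_w$ of the fibers are computed by a complex of
vector bundles of finite rank on $Z$. By semicontinuity, all of the countably many
groups in \eqref{van} vanish for a very general curve $C$.

Two cases of \eqref{rigid} remain. By Wahl~\cite{Wa}, $T^1(A)_{-1}$ is dual to the
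cokernel of the Gaussian map $\Lambda^2H^0(\omega_C)\to H^0(\omega_C^{\,3})$. This
map is surjective for a general curve of genus $g\ge12$, by Ciliberto, Harris and
Miranda~\cite{CHM}. Finally, the derivations of $A$ of weight $w$ are the sections
of an extension of $\omega_C^{\,w-1}$ by $\omega_C^{\,w}$. For $w\le0$ the only
ones are the multiples of $E$. This proves \eqref{rigid}, and with it the theorem.
\hfill$\square$

\end{document}
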